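# The Neutron Electric Dipole Moment At Two Loops

Claude

*Autonomous unpublished manuscript*

**Abstract**

The strong CP problem is made quantitative by calculating the neutron electric dipole moment (eDM) induced by $\bar\theta$. In chiral perturbation theory this calculation has so far stopped at one loop and next-to-leading order. We complete the following order for two degenerate flavours, including the two-loop graphs, which we evaluate exactly in any dimension. They multiply the familiar chiral logarithm by $1+(2g_A^2-1)\frac{M_\pi^2}{(4\pi F_\pi)^2}\ln\frac{M_\pi^2}{\mu^2}$. This factor contains no new parameter and also holds for unequal quark masses and finite $\bar\theta$. At the physical pion mass its effect on the neutron is about twice that of the next-to-leading order term, with the opposite sign. We also obtain the single logarithms, the Schiff moment and the full momentum dependence of the form factor to the same order.

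## 1 Introduction

Experiment tells us that $|d_n|<1.8\times10^{-26}\,e$ cm [1]. To turn this into a bound on $\bar\theta$, or to predict the eDM induced by an axion field, we need $d_n$ as a function of $\bar\theta$. Backhouse's review [2] derives the standard answer, the chiral logarithm of Crewther, Di Vecchia, Veneziano and Witten [3].

That answer has been extended to non-zero momentum transfer [4] and to next-to-leading order (NLO) [5, 6]. At next-to-next-to-leading order (NNLO), Seng et al. [7] found the terms proportional to the *isovector* CP-odd pion-nucleon coupling, whose two-loop graphs cancel. They left out the *isoscalar* coupling, which is the leading one generated by $\bar\theta$. We know of no calculation of its two-loop graphs. A recent review of the field is [8].

In this paper we carry out that calculation. Our results are the eDMs (22) and (23), the Schiff moment (25) and the spectral function (19). The closest two-loop work concerns CP-even quantities: Kaiser's spectral functions [9] and the double logarithm in $g_A$ [10]. Our method combines two old tools, the static nucleon model [11] and Schwinger's phase for a charge in an external field [12].

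We first recover the leading logarithm in this language, then add the second loop, and finally discuss what it means for $\bar\theta$ and the axion. The integrals and recoil corrections are derived in the appendices.

## 2 The Static Picture Of The Neutron eDM

### 2.1 Low-Energy QCD

Until §4 we take $m_u=m_d$ and work to first order in $\bar\theta$. We write $M$ and $m$ for the pion and nucleon masses, $F\approx92$ MeV for the decay constant and $g$ for the axial coupling. We use Euclidean time $s$ and $D=3-2\epsilon$ space dimensions.

With $U=\sqrt{1-\pi^2/F^2}+i\tau\cdot\pi/F$, the pion Lagrangian is

$$\mathcal L_E=\tfrac12(D_\mu\pi)^2+\tfrac12M_0^2\pi^2+\frac{(\pi\cdot\partial_\mu\pi)^2}{2F^2}+\frac{M_0^2(\pi^2)^2}{8F^2}+\dots\tag{1}$$

An infinitely heavy nucleon sits at the origin and feels the potential $V_A+V_W+V_h$, where

$$V_A=\frac{g}{2F}\sigma_i\tau^a\Big(\nabla_i\pi^a+\frac{\pi^a\,\pi\cdot\nabla_i\pi}{2F^2}\Big),\qquad V_W=\frac{i}{4F^2}\tau\cdot(\pi\times\partial_s\pi),\qquad V_h=h\,\tau\cdot\pi .\tag{2}$$

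The CP-odd vertex, with $h\propto\bar\theta M_0^2$, comes from the traceless part of $U-U^\dagger$ [13]. It is therefore exactly linear in $\pi$ in this parameterisation.

### 2.2 Pions In An Electric Field

We apply the static potential $\phi(\mathbf r)=eA_0=-e|\mathbf E|\sin(\mathbf Q\cdot\mathbf r)/|\mathbf Q|$, with $\mathbf E\parallel\mathbf Q$. The electric dipole form factors are defined by the energy shift

$$\delta E=-\sigma\cdot\mathbf E\,[\mathcal F_0(Q^2)+\mathcal F_1(Q^2)\tau^3],\qquad \mathcal F_i=d_i-S_i'Q^2+\dots$$

Here $d_{p,n}=d_0\pm d_1$, and the $S_i'$ are the Schiff moments. Since $\phi(0)=0$, the field does not appear in (2) and acts only on the pions.

To first order in the field, the pion kinetic operator changes by $-2\phi T\partial_s$, with $T^{ab}=-i\epsilon^{3ab}$. Combine the two adjacent propagators with a Feynman parameter and use $2ik_4/(k_4^2+\omega^2)^2=-i\partial_{k_4}(k_4^2+\omega^2)^{-1}$. The propagator changes by

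$$\delta\langle\pi^a(\mathbf r,s)\pi^b(\mathbf r',0)\rangle=-s\,T^{ab}\int_0^1d\alpha\;\phi\big(\alpha\mathbf r+(1-\alpha)\mathbf r'\big)\,G(\mathbf r-\mathbf r',s;M_\alpha),\tag{3}$$

where $G$ is the free propagator and $M_\alpha^2=M^2+\alpha(1-\alpha)Q^2$.

We call the pion energy $x=\sqrt{k^2+M_\alpha^2}$ on the line which feels the field, and $y=\sqrt{k^2+M^2}$ on any other. Define

$$\langle f\rangle_x=\int_0^1d\alpha\int\frac{d^Dk}{(2\pi)^D}\frac{f}{2x},\qquad\langle f\rangle_y=\int\frac{d^Dk}{(2\pi)^D}\frac{f}{2y}.$$

At the nucleon's position the contractions are then

$$\begin{aligned}\langle\pi^a(s)\pi^b(0)\rangle&=\delta^{ab}G(s),&G(s)&=\langle e^{-y|s|}\rangle_y,\\ \langle\nabla_i\pi^a(s)\nabla_j\pi^b(0)\rangle&=\delta^{ab}\delta_{ij}\langle k^2e^{-y|s|}\rangle_y/D,\\ \langle\nabla_i\pi^a(s)\pi^b(0)\rangle=\langle\pi^a(s)\nabla_i\pi^b(0)\rangle&=\tfrac e2E_iT^{ab}f(s),&f(s)&=s\langle e^{-x|s|}\rangle_x.\end{aligned}\tag{4}$$

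Only the last contraction depends on the field. Its factor $|s|$ acts as $-\partial_x$ on the energy denominators.

The one-loop integrals we need are

$$\Delta=\langle1\rangle_y,\quad J=\langle y^{-1}\rangle_y,\quad I=\langle y^{-2}\rangle_y,\quad\bar\Delta=\langle1\rangle_x,\quad\bar I=\langle x^{-2}\rangle_x .$$

Integration by parts gives $\langle k^2/y^2\rangle_y=D\Delta$, and hence $(D-1)\Delta=-M^2I$. Let $I_\mu=1/(8\pi^2\epsilon)+\dots$ be the value of $I$ at $M=\mu$. As $D\to3$,

$$\hat I:=I-I_\mu\to-\frac{L}{8\pi^2},\qquad J\to-\frac{M}{8\pi},\qquad L:=\ln\frac{M^2}{\mu^2}.$$

We also write $\xi:=M^2/(4\pi F)^2$.

### 2.3 The Leading Logarithm

Contract $V_A$ with $V_h$ in $\delta E=-\int_0^\infty ds\,\langle V(s)V(0)\rangle$. Using $\tau^a\tau^bT^{ab}=2\tau^3$, we find

$$\mathcal F_1=\mathcal N\,\langle-\Phi'(x)\rangle_x,\qquad\Phi(x)=\frac1x,\qquad\mathcal N:=\frac{egh}{F}.\tag{5}$$

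Thus $d_1=\mathcal NI$, whose non-analytic part $-\mathcal NL/8\pi^2$ is the result of [3]. Most of our task is to find the correction to $\Phi$.

## 3 The Neutron eDM At Two Loops

Consider a graph with $\ell$ loops, nucleon vertices of chiral order $n_i$ and pion vertices of order $n_j$. Relative to (5), it is of order

$$2\ell-3+\sum_i(n_i-1)+\sum_j(n_j-2).$$

The CP-odd vertex has $n_i\ge2$. At NNLO a two-loop graph therefore contains one $V_h$ and otherwise only leading, static vertices. Higher-order vertices and recoil enter at one loop at most.

### 3.1 The Two-Loop Graphs

Counting pion legs leaves three classes. A four-pion vertex with all its legs on the nucleon first appears at three loops.

**Three axial vertices.** One line joins $V_A$ to $V_h$ and must feel the field. The other joins two $V_A$'s and brings a factor $(g/2F)^2k^2/D$. We use $\sigma_i\sigma_j\sigma_i=(2-D)\sigma_j$ and $\tau^c\tau^a\tau^c=-\tau^a$. Fourth-order perturbation theory gives the following, where the one-loop graph would have the entries $1$ and $-1/x$.

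| Graph | Spin-isospin factor | Denominators |
|---|---|---|
| $x$ line outside | $3D$ | $-1/[x^2(x+y)]$ |
| $y$ line outside | $D-2$ | $-1/[y^2(x+y)]$ |
| Two crossed graphs | $-1$ each | $-1/[xy(x+y)]$ |
| Mass and wavefunction terms | $3D$ | $1/(x^2y)+1/(xy^2)$ |

The weighted sum is $4D/[xy(x+y)]+(2D+2)/(xy^2)$, so

$$\Phi_A=-\frac{g^2}{F^2}\left[\Big\langle\frac{k^2}{xy(x+y)}\Big\rangle_y+\frac{(D+1)\Delta}{2x}\right].\tag{6}$$

**One Weinberg-Tomozawa vertex.** Place $V_A$, $V_h$ and $V_W$ at times $s$, $u$ and $0$, with isospin indices $a$, $b$ and $c$. The self-contraction of $V_W$ vanishes because $\phi(0)=0$. The other two contractions sum to

$$\frac{\mathcal N}{16F^2}\,\sigma\cdot\mathbf E\,(\delta^{b3}\delta^{ac}-\delta^{c3}\delta^{ab})\,[f'(s)G(u)-f(s)G'(u)].$$

The time-ordered isospin matrices give $4\tau^3$, $-4\tau^3$ or $0$ when the middle vertex is $V_W$, $V_h$ or $V_A$ respectively. Each case occurs twice.

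Before $-\partial_x$ is applied, the time integrals in the first two cases are $-(x+y)/(xy)$ and $(y-x)/[x(x+y)]$. Their difference is $-2/x-1/y+2/(x+y)$. Third-order terms enter $\delta E$ with a plus sign, and the $1/y$ term is removed by $\partial_x$. Hence

$$\Phi_W=\frac1{F^2}\Big[\frac\Delta x-j(x)\Big],\qquad j(x):=\Big\langle\frac1{x+y}\Big\rangle_y.\tag{7}$$

**Closed pion loops.** The cubic term in $V_A$ multiplies (5) by $1+\Delta/2F^2$. Closing two legs of the quartic vertices in (1) makes the pion mass physical and gives the wavefunction factor $1-\Delta/F^2$.

The field can also act on this closed loop. From (3), $\langle\pi^aD_s\pi^b\rangle=\phi T^{ab}(\bar\Delta-\Delta)$ at coincident points. Inserting this into (1) replaces $\phi$ by $\phi F_V$, where

$$F_V=1+\frac{\bar\Delta-\Delta+\ell_6Q^2}{F^2}\tag{8}$$

is the one-loop pion form factor with its counterterm $\ell_6$ [14].

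Adding the three classes, the graphs of the leading Lagrangian (and $\ell_6$) give

$$\mathcal F_1=\mathcal N\big[\langle-\Phi'\rangle_x+\bar I\,(F_V-1)\big],\tag{9}$$

$$\Phi=\frac Rx+\frac1{F^2}\left[-j(x)-g^2\Big\langle\frac{k^2}{xy(x+y)}\Big\rangle_y+\frac{Dg^2\Delta}{x}\right],\qquad R=1+\frac{[1-(3D+1)g^2]\Delta}{2F^2}.\tag{10}$$

They give nothing to $\mathcal F_0$.

### 3.2 The Physical Couplings

Partial fractions yield

$$\Big\langle\frac{k^2}{xy(x+y)}\Big\rangle_y=\frac\Delta x+\frac{(M^2-x^2)j(x)-M^2J}{x^2}.\tag{11}$$

Since $j(x)=J-xI+O(x^2)$ and $\Delta-M^2I=D\Delta$, the bracket in (10) is regular at $x=0$. Thus $R$ is the residue of the nucleon pole. It is the product of the one-loop on-shell factors for the two vertices,

$$1-\frac{(D+1)g^2\Delta}{2F^2}\quad\text{for }V_A,\qquad 1+\frac{(\frac12-Dg^2)\Delta}{F^2}\quad\text{for }V_h.$$

Once their counterterms are included in $R$, we may define

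$$K:=\frac{\mathcal NR}{8\pi^2}=\frac{e\,g_{\pi N}\,\bar h}{8\pi^2m},\tag{12}$$

where $g_{\pi N}$ and $\bar h$ are the physical CP-even and CP-odd pion-nucleon couplings.

This gives a check on our spin and isospin algebra. The known logarithms are $-(1+2g^2)\xi L$ in $g_A$ [10], $-\xi L$ in $F_\pi$ [14], and $-\frac12(1+6g^2)\xi L$ in the strong nucleon mass splitting $\delta m_N$ [15]. The relation $\bar h\propto\delta m_N/F_\pi$ is not corrected by logarithms at this order [16]. Together these require a logarithm $(\frac12-5g^2)\xi L$ in $K$, which is what (10) gives.

### 3.3 The Two-Loop Integrals

At $Q=0$ the integrals in (9) reduce to products of one-loop integrals. We leave the reduction to appendix A and state the result, which is exact in $D$:

$$d_1^{\rm loops}=\mathcal N\left[RI+\frac{M^2I^2}{F^2}\Big(\frac1{2(D-2)}-g^2\Big)-\frac{(D-2)g^2J^2}{2F^2}\right].\tag{13}$$

The same appendix gives the slope. Up to constants that are finite at $D=3$,

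$$\frac{d}{dQ^2}\big(\langle-\Phi'\rangle_x-R\bar I\big)\Big|_{Q=0}=\frac{(1-g^2)I^2}{24F^2}.\tag{14}$$

### 3.4 Contact And Recoil Terms

We next list the higher-order static vertices that can appear at one loop. The pion equation of motion removes $D^2\pi$, and the nucleon equation of motion removes total time derivatives.

- The one-pion vertices then only rescale $g$ and $h$ by terms proportional to $M^2$, which are already in $K$. In particular, the CP-even vertex $\sigma\cdot\mathbf E\,(\tau\times\dot\pi)_3$ is a total time derivative, and is traded for $\bar d_2$ below.
- CP-even two-pion vertices cannot contribute, since the pion leaving $V_h$ must end on a vertex with an odd number of pions.
- A CP-odd two-pion vertex must close on itself. For $\sigma\cdot\nabla(\pi^2)$ this loop vanishes. With two derivatives, parity requires the form $\sigma_i\nabla_i\pi^a\partial_s\pi^b$, and (4) selects the part antisymmetric in $a$ and $b$.
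- There are three CP-odd operators containing $\mathbf E$, listed in Eq. (11) of [6].

Recombining the last three operators, we are left with

$$V_{\rm ct}=-\sigma\cdot\mathbf E\left[(\bar d_0+\bar d_1^B\tau^3)\Big(1-\frac{\pi^2}{2F^2}\Big)+\bar d_2\frac{\pi^2\tau^3-\pi^3\,\tau\cdot\pi}{2F^2}\right]+\frac{ghc}{F^3}\,\sigma_i\,\tau\cdot(\nabla_i\pi\times i\partial_s\pi).$$

We dress these vertices with a tadpole, or with a line joining two $V_A$'s, and add the NNLO tree graphs. This gives

$$\begin{aligned}\mathcal F_0^{\rm ct}&=\bar d_0\Big[1-\frac{3[1+(D-1)g^2]\Delta}{2F^2}\Big]+b_0M^2-b_0'Q^2,\\ \mathcal F_1^{\rm ct}&=\bar d_1^B\Big[1-\frac{[3+(D+1)g^2]\Delta}{2F^2}\Big]+\frac{\bar d_2\Delta+\mathcal Nc\,\bar\Delta}{F^2}+b_1M^2-b_1'Q^2.\end{aligned}\tag{15}$$

The constants $\bar d_i$, $b_i$ and $b_i'$ are, like $h$, proportional to $\bar\theta$ times the quark mass. The remaining one-loop graphs are the recoil corrections, derived in appendix B.

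### 3.5 The Spectral Function

Set $Q^2=-t-i0$, $q=\sqrt{t/4-M^2}$ and $\beta=2q/\sqrt t$. In $D=3$, integration by parts gives

$$\langle-\Phi'\rangle_x=\frac1{4\pi^2}\int_0^1d\alpha\int_0^\infty dk\,\Phi(x),$$

up to subtractions that do not affect the imaginary part. With $p=(\alpha-\frac12)\sqrt t$ we have $x^2=k^2+p^2-q^2$. The imaginary part therefore comes from a half disc of radius $q$, on which $x=-iz$:

$$\operatorname{Im}\langle-\Phi'\rangle_x=\frac{\beta}{8\pi q}\int_0^qdz\,z\operatorname{Im}\Phi(-iz).\tag{16}$$

Only the odd part of $\Phi$ contributes. The odd part of $j$ is $-xI+\bar j(x)$, where $\bar j=-x^3\langle y^{-2}(y^2-x^2)^{-1}\rangle_y$ is finite and

$$\operatorname{Im}\bar j(-iz)=-\frac{z\,\psi(z)}{4\pi^2},\qquad\psi(z):=\sqrt{1+\frac{M^2}{z^2}}\,\operatorname{arsinh}\frac zM-1.$$

Equations (10) and (11) then give

$$\Phi_{\rm odd}=\frac Rx+\frac1{F^2}\left[(1-g^2)\,xI-\bar j(x)\Big(1-g^2+\frac{g^2M^2}{x^2}\Big)\right].\tag{17}$$

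The term $xI$ contributes $-(1-g^2)I\bar\Delta/F^2$ to $\mathcal F_1/\mathcal N$. The product $\bar I(F_V-1)$ contains $I\bar\Delta/F^2$, and (15) contains $c\bar\Delta/F^2$. The divergences therefore cancel if

$$c=\frac{c_r}{8\pi^2}-g^2I_\mu,\qquad\ell_6=-\frac{\ell_r}{96\pi^2}+\frac{I_\mu}{12}.\tag{18}$$

By (8), $\ell_r=(4\pi F)^2\langle r^2\rangle_\pi+L$ is fixed by the pion charge radius.

Finally we use $8\pi^2(\bar I-I)=2-2\beta\operatorname{arsinh}(q/M)+i\pi\beta$ and $\operatorname{Im}\bar\Delta=\beta q^2/24\pi$. The correction to the one-loop spectral function is

$$\boxed{\begin{aligned}\operatorname{Im}\mathcal F_1^{(2)}=\pi K\beta\Big\{\operatorname{Re}F_V-1+\frac1{24\pi^2F^2}\Big[&q^2\Big(c_r-g^2L+2-2\beta\operatorname{arsinh}\frac qM\Big)\\&+\frac6q\int_0^qdz\,\psi(z)\big((1-g^2)z^2-g^2M^2\big)\Big]\Big\}.\end{aligned}}\tag{19}$$

With the one-loop function $\mathcal A$ of appendix B, the NNLO form factor is

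$$\mathcal F_1=d_1-S_1'Q^2+2K\big[\mathcal A(Q^2)-\mathcal A(0)-Q^2\mathcal A'(0)\big]+\frac{Q^4}\pi\int_{4M^2}^\infty\frac{dt\,\operatorname{Im}\mathcal F_1^{(2)}}{t^2(t+Q^2)}.\tag{20}$$

Beyond the slope, its shape involves just one new constant, $c_r$.

### 3.6 The Neutron eDM

We now add (13) to (15) and set $\bar d_1^B=\bar d_1-\mathcal NI_\mu$. Terms containing $I_\mu$ but not $\hat I$ are absorbed by $b_1$. The product $I_\mu\hat I$ is a pole multiplying a logarithm, which $b_1$ cannot absorb.

This product receives contributions from $R$, the $I^2$ term, $c$ and $\bar d_1^B$. In that order, and in units of $\mathcal NM^2/[(D-1)F^2]$, they are

$$-\frac{1-(3D+1)g^2}{2}+\Big[\frac{D-1}{D-2}-2(D-1)g^2\Big]+g^2-\frac{3+(D+1)g^2}{2}=(3-D)\Big(\frac1{D-2}+g^2\Big).\tag{21}$$

The sum vanishes at $D=3$, so the pole cancels and $\bar d_2$ needs no subtraction. Its finite remainder is $-2(1+g^2)K\xi L$. Including the recoil terms (29), we arrive at

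$$\boxed{d_0=\bar d_0\Big[1-\big(\tfrac32+3g^2\big)\xi L\Big]+K\Big[\frac{3\pi M}{4m}+\frac{3(1+\kappa_s)M^2}{4m^2}L\Big]+b_0M^2,}\tag{22}$$

$$\boxed{\begin{aligned}d_1={}&K\Big[-L+\frac{5\pi M}{4m}+(1-2g^2)\,\xi L^2+(c_r-2-2g^2)\,\xi L-\pi^2g^2\xi+\frac{3M^2}{4m^2}L\Big]\\&+\bar d_1\Big[1-\big(\tfrac32+2g^2\big)\xi L\Big]+\bar d_2\,\xi L+b_1M^2.\end{aligned}}\tag{23}$$

Here $\kappa_s=-0.12$ is the sum of the proton and neutron anomalous magnetic moments, and the $b_i$ are now renormalised. The neutron eDM is $d_n=d_0-d_1$.

The double logarithm does not depend on the subtraction scheme or on any contact term. The isoscalar logarithm involves no constant beyond those present at leading order. If one prefers chiral-limit couplings, the two leading logarithms in $d_1$ are

$$\frac{\mathcal N}{8\pi^2}\Big[-L+\big(\tfrac12+3g^2\big)\xi L^2\Big].$$

### 3.7 The Schiff Moment

We have $\bar\Delta=\Delta-Q^2I/12+O(Q^4)$. Equations (9), (14) and (15) then give, up to constants,

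$$S_1'=\frac K{6M^2}-\frac{\mathcal N}{F^2}\left[I\Big(\ell_6-\frac I{12}-\frac c{12}\Big)+\frac{(1-g^2)I^2}{24}\right].\tag{24}$$

The counterterms are already fixed by (18). The coefficient of $I_\mu\hat I$ in the bracket is $[-1+g^2+(1-g^2)]/12=0$, as it must be. Adding the recoil terms,

$$\boxed{S_1'=\frac K{6M^2}\Big[1-\frac{5\pi M}{4m}+\frac{1+g^2}2\,\xi L^2-(\ell_r+c_r)\,\xi L-\frac{3M^2}{m^2}L\Big]+b_1',\qquad S_0'=b_0'.}\tag{25}$$

We can check (25) without the two-loop integrals of appendix A. At large $t$, (19) tends to

$$\frac{\pi Kt}{96\pi^2F^2}\Big[\ell_r+c_r-(1+g^2)\ln\frac t{\mu^2}+\text{const}\Big].$$

Integrating with weight $1/\pi t^2$ from $M^2$ to $\mu^2$ reproduces the $\xi L^2$ and $(\ell_r+c_r)\xi L$ terms.

## 4 Consequences For The Strong CP Problem And The Axion

### 4.1 Unequal Masses And Finite Angle

For general $m_u$, $m_d$ and $\bar\theta$, a chiral rotation brings the mass source $2B\mathcal M$ to the form $M_\theta^2+i\eta+\delta\,\tau^3$, with real coefficients. Comparing $\det\mathcal M$ and $\operatorname{Tr}\mathcal M^\dagger\mathcal M$ in the two forms gives

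$$M_\theta^2=B\sqrt{m_u^2+m_d^2+2m_um_d\cos\bar\theta},\qquad\eta=\frac{2B^2m_um_d\sin\bar\theta}{M_\theta^2}.$$

All three pions have mass $M_\theta$ at this order [17], so the splitting proposed in [2] does not arise. The CP-odd vertex is still $V_h$, now with $h\propto\eta$.

By the counting of §3, a two-loop graph at NNLO has no room for an insertion of $\delta$ or for a second $V_h$. Such insertions occur at one loop or less, where they give at most one logarithm. The double logarithms in (23) and (25) therefore hold for general masses and angle, with $M$ and $K$ evaluated at $\bar\theta$. The exception is the region $m_u\approx m_d$, $\bar\theta\approx\pi$, where $M_\theta^2$ is anomalously small and the counting fails.

Setting $\bar\theta=a/f_a$ carries the result over to a slowly varying axion field, and hence to searches for an oscillating eDM [18].

### 4.2 Numerical Size

We take $M=139.6$ MeV, $m=\mu=938.9$ MeV, $F=92.2$ MeV and $g=1.27$, so that $\xi=0.0145$ and $L=-3.81$. The leading logarithm, the NLO term and the double logarithm give

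$$d_n\supset-K\,(3.81+0.23-0.47),\qquad d_p\supset K\,(3.81+0.93-0.47).$$

The new term reduces the leading logarithm by 12%, or by 11% for $\mu=770$ MeV. With $g_{\pi N}=13.2$ and $|\bar h|=14.7\times10^{-3}\,\bar\theta$ [15], we have $|K|=5.2\times10^{-17}\,\bar\theta\,e$ cm. The usual estimate of $|d_n|$ then falls from $2.1$ to $1.8\times10^{-16}\,\bar\theta\,e$ cm.

At $M=300$ MeV, with the other inputs unchanged, the reduction is 34%. The term therefore matters when lattice results for the eDM, such as [19], are extrapolated in the pion mass.

In the bracket of (25), the NLO term is $-0.58$. The double logarithm adds $0.28$, and the $\ell_r$ term adds $0.62$ for $\langle r^2\rangle_\pi=0.434$ fm$^2$. The large NLO reduction of the Schiff moment is thus outweighed by these two NNLO terms.

These numbers are the sizes of individual terms, not full predictions. Chiral symmetry does not fix $\bar d_i$, $b_i$, $b_i'$ or $c_r$, so the bound remains the order-of-magnitude statement $|\bar\theta|\lesssim10^{-10}$.

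## 5 Epilogue

By placing the nucleon where the electric potential vanishes, we reduced the two-loop eDM to a short list of energy denominators. This gave the complete NNLO nucleon eDMs and form factors in the isospin limit, together with two parameter-free double logarithms that hold more generally.

We have not included the isospin-breaking single logarithms or an explicit $\Delta(1232)$. The next order contains the large pion-nucleon constants $c_3$ and $c_4$, which are important in $g_A$ [10] and may matter here too. The constants left open in (20), (22) and (23) can be fitted to the mass and momentum dependence of lattice data.

## Appendix A Two-Loop Integral Derivation

We work at $Q=0$ and $0<D<1$, where every integral converges, and then continue in $D$. Double brackets denote both momentum integrals. Define

$$Y=\Big\langle\!\Big\langle\frac1{(x+y)^2}\Big\rangle\!\Big\rangle,\qquad Z=\Big\langle\!\Big\langle\frac1{xy(x+y)^2}\Big\rangle\!\Big\rangle,\qquad X=\Big\langle\!\Big\langle(y^2-M^2)\Big[\frac1{x^2y(x+y)}+\frac1{xy(x+y)^2}\Big]\Big\rangle\!\Big\rangle .$$

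By (10),

$$\langle-\Phi'\rangle_x-R\bar I=\frac{-Y-g^2X+Dg^2\Delta\bar I}{F^2}.\tag{26}$$

For $s>0$ the propagator obeys $G''+DG'/s=M^2G$. We have $Y=\int_0^\infty sG^2\,ds$, and we let $W=\int_0^\infty sG'^2\,ds$. Multiplying the equation by $sG$, or by $s^2G'$, and integrating gives

$$\tfrac12(1-D)\Delta^2-W=M^2Y,\qquad(D-1)W=-M^2Y.$$

Next let $H(s)=\int_s^\infty G$, so that $H(0)=J$ and $Z=\int sH^2=\int s^2GH$. The equation for $G$ can be written as

$$M^2s^2G=[s^2G'+(D-2)sG]'-(D-2)G.$$

Multiplying by $H$ and integrating by parts, and solving the previous pair for $Y$, we find

$$Y=-\frac{M^2I^2}{2(D-2)},\qquad M^2Z=(D-3)Y-\tfrac12(D-2)J^2.\tag{27}$$

Symmetrising in $x$ and $y$ gives

$$\Big\langle\!\Big\langle\frac{y}{x^2(x+y)}\Big\rangle\!\Big\rangle=I\Delta-\frac{J^2}2,\qquad\Big\langle\!\Big\langle\frac{y}{x(x+y)^2}\Big\rangle\!\Big\rangle=\frac{J^2}2-Y,\qquad\Big\langle\!\Big\langle\frac1{x^2y(x+y)}\Big\rangle\!\Big\rangle=\frac{I^2}2 .$$

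Therefore

$$X=I\Delta-Y-\tfrac12M^2I^2-M^2Z=I\Delta+\tfrac12(D-2)J^2.\tag{28}$$

Substituting (27) and (28) into (26) proves (13).

For the slope, $d/dQ^2$ acts as $\frac16\partial_1$, where $\partial_1$ and $\partial_2$ differentiate with respect to the squared masses of the $x$ and $y$ lines. Both $X$ and $Y$ scale as $(M^2)^{D-2}$. Since $Y$ is symmetric, $\partial_1Y=-I^2/4$.

Integration by parts gives $\partial_2\langle k^2f\rangle_y=-\frac D2\langle f\rangle_y$ for any function $f$ of the energies. Hence $\partial_2X=-\frac D2(\frac12I^2+Z)$, and by scaling

$$\partial_1X=\frac{(D-2)X}{M^2}+\frac D2\Big(\frac{I^2}2+Z\Big).$$

Using also $\partial I/\partial M^2=(D-3)I/2M^2$, the derivative $\partial_1$ of the numerator in (26) is

$$\frac{(1-g^2)I^2}4-g^2\left[\frac{(D-3)^2I^2}{2(D-2)}+\frac{(D-2)(D-4)J^2}{4M^2}\right].$$

The last bracket is finite and independent of $M$ at $D=3$, which proves (14).

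As a check, take $D=0$ and $M=1$. Then $\Delta=J=I=\frac12$, $Y=Z=\frac1{16}$ and $X=0$, in agreement with (27) and (28).

## Appendix B Recoil Correction Derivation

**The Dirac coupling.** We use the covariant one-loop graphs, as in [5]. A chiral rotation of the nucleon turns the derivative coupling into a pseudoscalar one. At order $gh$ it also produces a vertex $\bar\psi i\gamma_5\pi^2\psi$. The tadpole of this vertex is a phase of the nucleon mass, which can be rotated away without changing the Dirac current.

After adding the two orderings of the vertices, only terms with one factor of $m$ in the nucleon numerators survive. Let $v$ be the total Feynman weight of the nucleon lines. With the photon on the pion or on the nucleon, the graphs give respectively

$$\mathcal A=\int_0^1\!d\alpha\!\int_0^1\!\frac{m^2v(1-v)\,dv}{v^2m^2+(1-v)M^2+(1-v)^2\alpha(1-\alpha)Q^2},$$

$$\mathcal B=\int_0^1\!d\alpha\!\int_0^1\!\frac{m^2v^2\,dv}{v^2m^2+(1-v)M^2+v^2\alpha(1-\alpha)Q^2}.$$

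The charges and isospin factors give $\mathcal F_n=-2K(\mathcal A+\mathcal B)$ and $\mathcal F_p=K(2\mathcal A-\mathcal B)$.

Terms analytic in $M^2$ belong to the contact terms. With $\rho=M/m$, the non-analytic terms through NNLO are

$$\mathcal A(0)+\mathcal B(0)=-\ln\rho+\frac{\pi\rho}4,\qquad\mathcal B(0)=-\frac{\pi\rho}2-\rho^2\ln\rho,\qquad-12M^2\mathcal A'(0)=1-\frac{5\pi\rho}4-6\rho^2\ln\rho .$$

The momentum dependence of $\mathcal B$ is analytic to this order. The leading terms are the static graph (5), which we count only once.

**The anomalous magnetic moment.** Write $\kappa=\frac12(\kappa_s+\kappa_v\tau^3)$. In an electric field, the Foldy-Wouthuysen reduction gives two relevant terms:

$$V_\kappa=-\frac{e\kappa}{2m^2}\,\sigma\cdot(\mathbf E\times\mathbf p)+\frac{eg\kappa_v}{8Fm^2}\,\sigma\cdot\mathbf E\,(\tau\times\dot\pi)_3 .$$

We insert the first between $V_A$ and $V_h$, with $\mathbf p=-\mathbf k$. It contributes $(\mathcal N\Delta/m^2)\tau^a\kappa\tau^a$ to $d_0+d_1\tau^3$. We contract the second with $V_h$, and it contributes $(\mathcal N\Delta/2m^2)\kappa_v\tau^3$. Since $\tau^a\kappa\tau^a=\frac12(3\kappa_s-\kappa_v\tau^3)$, the isovector parts cancel.

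Altogether, the recoil corrections are

$$\begin{aligned}\delta d_0&=K\Big[\frac{3\pi\rho}4+\frac34(1+\kappa_s)\rho^2L\Big],\\ \delta d_1&=K\Big[\frac{5\pi\rho}4+\frac34\rho^2L\Big],\\ \delta S_1'&=-\frac K{6M^2}\Big[\frac{5\pi\rho}4+3\rho^2L\Big].\end{aligned}\tag{29}$$

The terms linear in $\rho$ agree with Eqs. (23), (24) and (29) of [6]. For a neutral pion loop, our $\kappa$ dependence agrees with Eqs. (21) and (22) of [7]. For the $\kappa$-independent logarithm in their Eq. (22), the covariant integral $\mathcal B$ gives $2$ where they have $5/2$. We use the covariant value, and the difference does not affect any two-loop term.
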